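\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Cosmological Limits on Power-Law Warped Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fifth dimension warped as a power law by a bulk dilaton contains light Kaluza-Klein (KK) gravitons whose couplings to the Standard Model grow with their mass. We show that their decays into other KK states do not share this growth. A selection rule cancels the contribution of the strongly curved region, and we use it to bound the width summed over all two-body graviton and scalar channels. The gravitons produced at temperatures below $6$ MeV therefore decay into photons and electrons around or after recombination. The cosmic microwave background then requires a 5D Planck mass above $10$, $660$, $4.3\times10^3$, $2.2\times10^4$ and $6.2\times10^4$ TeV for warping powers $1/2$, $1/3$, $1/4$, $1/6$ and $1/10$, when the curvature scale exceeds a few GeV. These limits improve on collider and supernova bounds by up to two orders of magnitude. They close the range of powers between $1/3$ and $1/2$, which was thought to admit a natural solution of the hierarchy problem.
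\end{abstract}

\section{Introduction}

Extra dimensions can explain the weakness of gravity through a large volume, as proposed by Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD}, or through warping, as in the Randall-Sundrum (RS) model \cite{RS}. The linear dilaton model \cite{AADG,Giudice} uses both. All three belong to the family of general linear dilaton (GLD) backgrounds \cite{CIS},
\begin{equation}
ds^2=e^{2k_1|y|}\eta_{\mu\nu}dx^\mu dx^\nu+e^{2k_2|y|}dy^2,\qquad k_2=\lambda^2k_1 .
\label{metric}
\end{equation}
Here $\lambda$ is the dilaton coupling, and the warp factor grows as the power $k_1/k_2$ of the proper distance. The values $\lambda^2=6,7,10$ occur in heterotic M-theory \cite{INO}.

Im and Jod\l owski \cite{IJ} worked out the collider and astrophysical limits for $\lambda^2>1$. They concluded that a 5D Planck mass $M_5$ below $10$ TeV is allowed for $k_1/k_2\gtrsim1/3$. For $\lambda^2=2$ and curvature scale $k=M_5$, they found an LHC limit of about $5$ TeV and a CLIC reach of about $20$ TeV. They also reported that at larger $\lambda^2$ the light KK gravitons decay rapidly into other KK states. Such decays would weaken any limit that relies on late emission of photons.

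Decays within a KK tower have since been studied further. The two-graviton width of de Giorgi and Vogl \cite{dGV} was shown to hold for any warp factor by Lee, Randall and Riojas \cite{LRR} and by Langhoff \cite{Langhoff}. Widths with scalar final states were given for the stabilized RS model in \cite{Chivukula}. Each width is proportional to the square of an overlap of mode functions. Ref.~\cite{LRR} estimates the graviton overlaps for smooth backgrounds, and Ref.~\cite{Langhoff} bounds them for weak warping. Neither treatment settles the GLD case. Near the Standard Model (SM) brane the curvature is far above the KK masses and the mode functions are strongly enhanced. There is also a scalar tower as light as the graviton tower.

In this work we show that the enhanced region drops out of every two-body decay amplitude within the towers. For $2\le\lambda^2\le10$, at tree level and at leading order in $m_n/k$, the total width into pairs of KK states obeys
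\begin{equation}
\Gamma^{\rm KK}_n\le16\,\frac{m_n^3}{M_P^2}\qquad(m_nL\ge20),
\label{main1}
\end{equation}
where $M_P$ is the reduced Planck mass and $L$ is the conformal length of the extra dimension. The width into SM particles, in contrast, carries a factor $(m_nL)^{3/(\lambda^2-1)}$.

This makes the cosmic microwave background (CMB) a powerful probe. Counting only the gravitons produced below the lowest allowed reheating temperature, we obtain
\begin{equation}
M_5\gtrsim 10,\quad 660,\quad 4.3\times10^3,\quad 2.2\times10^4,\quad 6.2\times10^4\ {\rm TeV}
\qquad{\rm for}\quad\lambda^2=2,3,4,6,10 .
\label{main2}
\end{equation}
These values apply at $k=M_5$, and they rise as $k$ is lowered to a few GeV.

The use of thermally produced gravitons goes back to work on flat extra dimensions \cite{HS,Hannestad}, and it was recently applied to a flat dark dimension in \cite{Langhoff}. Those limits come from photons emitted in the late Universe. They cannot be carried over to the GLD model, where the lifetimes are shorter by many orders of magnitude. We take the notion of an irreducible abundance, and the form of the CMB constraint, from the axion analysis of \cite{LOR}.

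Section~\ref{sec:theory} describes the two KK towers and derives the selection rule. Section~\ref{sec:sign} computes the relic abundance and its CMB signal. The limits are given in section~\ref{sec:limits}, and section~\ref{sec:concl} concludes. Appendix~\ref{app:widths} derives the decay widths, and appendix~\ref{app:bound} proves Eq.~(\ref{main1}).

\section{Power-law warped extra dimensions}\label{sec:theory}

We first rewrite the background of \cite{CIS,IJ} in a coordinate in which gravitons and scalars are built from the same Bessel function. We then turn to the decays.

\subsection{General Linear Dilaton model}

The Einstein-frame bulk Lagrangian is
\begin{equation}
{\cal L}=\frac{M_5^3}{2}\left(R_5-\partial^MS\,\partial_MS\right)-\Lambda_5\,e^{-2\lambda S/\sqrt3}.
\end{equation}
The extra dimension is an orbifold with branes at $y=0$ and $y=\pi R$, and the SM lives at $y=0$. We assume that brane potentials fix the value of $S$ at both ends, which is the rigid stabilization of \cite{Giudice}. The background is Eq.~(\ref{metric}) with $\lambda S/\sqrt3=k_2|y|+{\rm const}$. As in \cite{IJ}, we set $k=k_1+k_2/2$ and $p=k_1-k_2$.

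For $\lambda^2>1$ we define
\begin{equation}
\beta=\frac1{\lambda^2-1},\qquad \delta=2\nu=1+3\beta=\frac{2k}{|p|},\qquad r=\frac{e^{|p|y}}{|p|}.
\end{equation}
The coordinate $r$ runs from $r_0=1/|p|$ to $L=e^{|p|\pi R}/|p|$, and the background becomes
\begin{equation}
ds^2=\omega^2\left(\eta_{\mu\nu}dx^\mu dx^\nu+dr^2\right),\qquad
\omega=(r/r_0)^\beta,\qquad \partial_rS=\frac{\sqrt3\lambda\beta}{r}.
\end{equation}
For $L\gg r_0$, the relation $M_P^2=2M_5^3\int\omega^3dr$ reads
\begin{equation}
M_*^{\delta+2}\equiv M_5^3\,k^{\delta-1}=M_P^2\left(\frac{\nu}{L}\right)^{\delta}.
\label{Mstar}
\end{equation}
The effective theory requires $k\le M_5$, so $k\le M_*\le M_5$. An upper limit on $L$ is thus a lower limit on $M_5$.

The modes of interest have $m\lesssim0.1$ GeV. We take $k\gtrsim3$ GeV and work at leading order in $mr_0$, which amounts to sending $r_0\to0$ and keeping the regular solutions. The corrections are discussed at the end of appendix~\ref{app:bound}. We use $w=r/L\in[0,1]$, denote $d/dw$ by a prime, and introduce the normalized measure $d\mu=\delta\,w^{\delta-1}dw$.

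\subsection{Spectrum and couplings of Kaluza-Klein states}

We label a mode by its dimensionless mass $b=mL$ and associate with it the function
\begin{equation}
u_b(w)=N_b\sqrt w\,J_\nu(bw),\qquad \int_0^1u_b^2\,dw=1,\qquad
u_b''+\Big(b^2-\frac{\kappa}{w^2}\Big)u_b=0,
\label{ub}
\end{equation}
where $\kappa=\nu^2-1/4$.

\paragraph{Gravitons}
The profiles obey $(w^{\delta-1}\psi_b')'=-b^2w^{\delta-1}\psi_b$, with $\psi_b'(1)=0$ and $\int d\mu\,\psi_b^2=1$. The massive solutions are
\begin{equation}
\psi_b=\frac{N_b}{\sqrt\delta}\,w^{1-\nu}J_{\nu-1}(bw),\qquad
\psi_b'=-\frac{b}{\sqrt\delta}\,w^{1/2-\nu}u_b,\qquad J_\nu(b)=0 .
\label{psi}
\end{equation}
The $n$-th mode couples to the SM stress tensor with strength $g_n/M_P$, where $g_n$ is its profile at $w=0$. Since $N_b^2\simeq\pi b$ at large $b$,
\begin{equation}
g_n^2\simeq c_\delta\,(m_nL)^{\delta-1},\qquad
c_\delta=\frac{2^{1-\delta}\pi}{\nu\,\Gamma(\nu)^2},\qquad
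m_{n+1}-m_n\simeq\frac\pi L .
\label{gn}
\end{equation}
This agrees with \cite{IJ}. At the far brane there is no enhancement, as $\psi_b(1)^2=1/\nu$.

For integer $\delta$, the density $g_n^2\,dn/dm$ equals that of ADD on a $\delta$-torus with the volume of a $\delta$-ball of radius $L$. Inclusive emission rates are then the same in the two models. The lifetimes differ, because the GLD tower consists of fewer and more strongly coupled states.

\paragraph{Scalars}
Scalar fluctuations can be written as
\begin{equation}
ds^2=\omega^2\left(e^{2F}\eta_{\mu\nu}dx^\mu dx^\nu+e^{-4F}dr^2\right),\qquad S\to S+\varphi .
\label{scalarmetric}
\end{equation}
With ${\cal H}=\omega'/\omega$, the linearized Einstein equations are \cite{CGK,KMP}
\begin{equation}
S'\varphi=-3(F'+2{\cal H}F),\qquad
F''+\Big(3{\cal H}-2\frac{S''}{S'}\Big)F'+4\Big({\cal H}'-{\cal H}\frac{S''}{S'}\Big)F+b^2F=0 .
\end{equation}
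Here ${\cal H}=\beta/w$ and $S''/S'=-1/w$, so the second equation is $F''+(\delta+1)F'/w+b^2F=0$. Setting $\alpha=1-\beta/2$, we find
\begin{equation}
F_b=\frac{\lambda\beta}{\sqrt{3\delta}\,b}\,w^{-\nu-1/2}u_b,\qquad
\varphi_b=-\frac{w^{1/2-\nu}}{\sqrt\delta\,b}\Big(u_b'-\frac\alpha w u_b\Big).
\label{Fphi}
\end{equation}
The rigid condition $\varphi_b(1)=0$ gives the spectrum,
\begin{equation}
u_b'(1)=\alpha\,u_b(1)\quad\Longleftrightarrow\quad bJ_{\nu+1}(b)=2\beta J_\nu(b).
\label{sspec}
\end{equation}
One integration by parts, together with $\kappa+\alpha-\alpha^2=2\beta(1+\beta)=2\lambda^2\beta^2$, shows that $\int d\mu\,(6F_b^2+\varphi_b^2)=1$. This is the canonical normalization, as follows from Eq.~(\ref{action}) below.

\subsection{Decays within the Kaluza-Klein towers}

Consider a graviton with label $a$ that decays into states with labels $b$ and $c$. Define
\begin{equation}
\Delta=a-b-c>0,\qquad {\cal K}=\left[a^2-(b+c)^2\right]\left[a^2-(b-c)^2\right].
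\end{equation}
The final state can be two gravitons ($GG$), a graviton $b$ and a scalar $c$ ($GS$), or two scalars ($SS$). In units of $1/(M_P^2L^3)$, the widths derived in appendix~\ref{app:widths} are
\begin{equation}
\Gamma_{GG}=\frac{\beta^2}{120\pi\delta}\frac{{\cal P}\,{\cal K}^{1/2}}{a^5b^2c^2}X^2,\qquad
\Gamma_{GS}=\frac{3\beta(1+\beta)}{4\pi\delta}\frac{{\cal E}\,b^2{\cal K}^{1/2}}{a\,c^2}X^2,\qquad
\Gamma_{SS}=\frac{{\cal K}^{5/2}}{480\pi a^7}D^2,
\label{widths}
\end{equation}
with a further factor $1/2$ for identical daughters. The polarization factors satisfy ${\cal P}\le180a^8$ and ${\cal E}\le(a/b)^4$. The overlaps are
\begin{equation}
X=\int_0^1dw\,w^{-\nu-1/2}u_au_bu_c,\qquad
D=\int d\mu\,\psi_a\left(6F_bF_c+\varphi_b\varphi_c\right).
\label{XD}
\end{equation}

For $a\sim b\sim c$, the region $w\sim1/a$ contributes an amount of order $a^{\nu-1/2}\sim g_n$ to each overlap. If this were the true size of $X$ and $D$, the sum over the ${\cal O}(a^2)$ channels would scale as $g_n^2m_n^3/M_P^2$, like the SM width. We now show that this contribution cancels.

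On the real axis $u_a={\rm Re}\,U_a$, where $U_a=N_a\sqrt w\,H^{(1)}_\nu(aw)$. Replace $u_a$ by $U_a$ in $X$. The new integrand is analytic in the strip $0<{\rm Re}\,w<1$, ${\rm Im}\,w>0$, and integrable at the origin. It falls as $e^{-\Delta\,{\rm Im}\,w}$, because the decay is kinematically open. The integral over $[0,1]$ therefore equals the integral along $w=it$ minus the integral along $w=1+it$. On the first line
\begin{equation}
w^{1-\nu}H^{(1)}_\nu(aw)J_\nu(bw)J_\nu(cw)\,dw=\frac{2i}\pi\,t^{1-\nu}K_\nu(at)I_\nu(bt)I_\nu(ct)\,dt ,
\end{equation}
which has no real part. Hence
\begin{equation}
X={\rm Im}\int_0^\infty dt\;w^{-\nu-1/2}\,U_au_bu_c\,\Big|_{w=1+it}.
\label{contour}
\end{equation}

The same argument applies to $D$. Replace $J_{\nu-1}$ by $H^{(1)}_{\nu-1}$ in $\psi_a$. On the imaginary axis $w^\nu H^{(1)}_{\nu-1}(aw)\,dw=(2i/\pi)\,t^\nu K_{\nu-1}(at)\,dt$. The profiles $F$ and $\varphi$ are real there, since they are power series in $w^2$ with real coefficients. Again only the line $w=1+it$ contributes.

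This is the selection rule: each amplitude is an endpoint term of the far brane, where all modes couple with ordinary gravitational strength. It is a finite-interval version of Sonine's classical result that $\int_0^\infty dr\,r^{1-\nu}J_\nu(ar)J_\nu(br)J_\nu(cr)$ vanishes for $a>b+c$ \cite{Watson}. The power-law bulk thus forbids the same decays as a flat bulk, although it has no translation symmetry.

As a check, take $\Delta\gg1$ and three heavy gravitons. Then $|U_a|\simeq\sqrt2e^{-at}$ and $|u_b|\simeq\sqrt2\sinh bt$, so $|X|\simeq2^{5/2}abc/{\cal K}$. For $\Delta\ll b,c$, Eq.~(\ref{chi}) gives $|\int d\mu\,\psi_a\psi_b\psi_c|\simeq|\psi_a(1)|\,|3\beta|/(4\Delta^2)$. At $\beta=-1$ this reproduces the RS overlap $3/(4\Delta^2)$ of \cite{LRR}.

In appendix~\ref{app:bound} we bound the integrands along $w=1+it$ and sum over all open channels, including those close to threshold. The result is Eq.~(\ref{main1}), or
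\begin{equation}
1/\Gamma_n^{\rm KK}\ge2.4\times10^{14}\,{\rm s}\,\left(\frac{100\ {\rm MeV}}{m_n}\right)^3 .
\end{equation}
In the regime $m_n\ll k$ we therefore do not find the rapid depletion of supernova gravitons described in \cite{IJ}.

\section{Cosmological signatures}\label{sec:sign}

We now compute the smallest graviton abundance compatible with the known thermal history, and the energy that its decays release.

\paragraph{Visible decays}
For $2m_e\ll m_n<2m_\mu$, the widths into $\gamma\gamma$, $e^+e^-$ and the three neutrino flavors are in the ratio $1:\frac12:\frac34$, with $\Gamma_{\gamma\gamma}=g_n^2m_n^3/(80\pi M_P^2)$ \cite{HLZ,Langhoff}. The SM width and its electromagnetic part are
\begin{equation}
\Gamma_n=\frac{9\,g_n^2m_n^3}{320\pi M_P^2},\qquad \Gamma_n^{\rm EM}=\frac23\Gamma_n .
\label{GSM}
\end{equation}

\paragraph{Irreducible abundance}
Nucleosynthesis, CMB and galaxy survey data require a reheating temperature above $5.96$ MeV at 95\% CL \cite{Barbieri}. We assume standard radiation domination starting from $T_R=6$ MeV, with no gravitons present initially. We keep only inverse decays, since other sources can only add to the abundance. In the Maxwell-Boltzmann approximation, detailed balance gives \cite{HJMW}
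\begin{equation}
\dot n_n+3Hn_n=5\,\Gamma_n\frac{m_n^2T}{2\pi^2}K_1(m_n/T).
\end{equation}
We use $s=2\pi^2g_*T^3/45$ and $H=\pi\sqrt{g_*/90}\,T^2/M_P$ with $g_*=10.75$. With $z_n=m_n/T_R$, the yield is
\begin{equation}
\frac{n_n}{s}=\frac{225\sqrt{90}}{4\pi^5g_*^{3/2}}\frac{\Gamma_nM_P}{m_n^2}\,{\cal I}(z_n),\qquad
{\cal I}(z)=\int_z^\infty dv\,v^3K_1(v).
\end{equation}
Take $\rho_{\rm DM}/s=0.437$ eV and $M_P=2.435\times10^{18}$ GeV. Before it decays, the mode makes up a fraction
\begin{equation}
f_n=\Gamma_n\,t_F\,\frac{{\cal I}(z_n)}{z_n},\qquad t_F=3.02\times10^4\,{\rm s}\,\left(\frac{6\ {\rm MeV}}{T_R}\right)
\label{fn}
\end{equation}
of the dark matter density. For a flat tower with $g_n=1$, spacing $5$ meV and $T_R=5$ MeV, this sums to $1.3\times10^{-6}$, the value quoted in \cite{Langhoff}.

\paragraph{CMB anisotropies}
Photons and electrons injected after recombination ionize the gas and change the CMB anisotropies \cite{SW,PLS}. For a single species heavier than about $10$ keV, the Planck constraint is described by the fit \cite{LOR}
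\begin{equation}
f\,\Gamma^{\rm EM}\le\frac1{\tau_0}\exp\left[(\Gamma^{\rm tot}t_c)^{2/3}\right],\qquad t_c=8.7\times10^{13}\ {\rm s},
\label{fit}
\end{equation}
where $\tau_0$ is the lower limit on the lifetime of decaying dark matter. The response of the CMB to a small injection is linear, so for a tower we require
\begin{equation}
{\cal R}\equiv\tau_0\sum_nf_n\Gamma_n^{\rm EM}\exp\left[-\big((\Gamma_n+\Gamma_n^{\rm KK})\,t_c\big)^{2/3}\right]\le1 .
\label{R}
\end{equation}
The value of $\tau_0$ depends on the energy and the final state, and is typically of order $10^{25}$ s \cite{SW}. We adopt $\tau_0=10^{24}$ s for our main limits and also give results for $10^{25}$ s. With the former choice, Eq.~(\ref{fit}) allows $f=2.5\times10^{-10}$ at a lifetime of $10^{14}$ s. This is 25 times the strongest limit found in \cite{SW}.

\section{Limits on the 5D Planck mass}\label{sec:limits}

Let $\ell=T_RL$. At $T_R=6$ MeV, Eqs.~(\ref{gn}), (\ref{GSM}) and (\ref{main1}) give
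\begin{equation}
\Gamma_nt_c=\eta\,z_n^{\delta+2},\quad \eta=4.31\times10^{-8}\,c_\delta\,\ell^{\delta-1};\qquad
(\Gamma^{\rm KK}_nt_c)^{2/3}\le\epsilon z_n^2,\quad \epsilon=1.82\times10^{-3}.
\end{equation}
At the limits found below, the sum in Eq.~(\ref{R}) is a smooth peak at masses of $30$--$60$ MeV that contains about ten modes or more. We may thus replace it by $(\ell/\pi)\int dz$. The modes with $m_nL<20$, to which Eq.~(\ref{main1}) does not apply, supply less than $10^{-4}$ of the total. Using $(x+y)^{2/3}\le x^{2/3}+y^{2/3}$ and setting $q=2(\delta+2)/3$, we have
\begin{equation}
{\cal R}\ge\frac{2\tau_0t_F}{3\pi t_c^2}\,\ell\,\eta^2\int_0^\infty dz\,z^{2\delta+3}\,{\cal I}(z)\,e^{-\eta^{2/3}z^q-\epsilon z^2}.
\label{Rint}
\end{equation}

This integral has a lower bound in closed form. First, $K_1\ge K_{1/2}$ implies ${\cal I}(z)\ge\sqrt{\pi/2}\,z^{5/2}e^{-z}$. Next, put $P=2\delta+13/2$ and write the integral as an average over the Gamma distribution $\propto z^{P-1}e^{-\theta z}$. Jensen's inequality then gives, for any $\theta>0$,
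\begin{equation}
{\cal R}\ge1.06\,\frac{\tau_0}{10^{24}\,{\rm s}}\;\ell\,\eta^2\,\frac{\Gamma(P)}{\theta^P}
\exp\left[P\Big(1-\frac1\theta\Big)-\eta^{2/3}\frac{\Gamma(P+q)}{\Gamma(P)\,\theta^q}-\epsilon\,\frac{P(P+1)}{\theta^2}\right].
\label{Rclosed}
\end{equation}
Table~\ref{tab} lists pairs $(\ell,\theta)$ for which the right-hand side exceeds one, together with the corresponding value of $M_*$ from Eq.~(\ref{Mstar}). Every entry can be checked by substitution.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c||c|c|c|c||c|c|c|}
\hline
&&&\multicolumn{4}{c||}{$\tau_0=10^{24}$ s}&\multicolumn{3}{c|}{$\tau_0=10^{25}$ s}\\
$\lambda^2$&$\delta$&$c_\delta$&$\ell$&$\theta$&$m_1^{\rm min}$&$M_*^{\rm min}$ [TeV]&$\ell$&$\theta$&$M_*^{\rm min}$ [TeV]\\
\hline
2&4&0.196&18&2.5&1.7 MeV&10&8.6&1.9&17\\
3&5/2&1.082&130&1.4&190 keV&660&60&1.3&$1.0\times10^3$\\
4&2&1.571&800&1.2&29 keV&$4.3\times10^3$&330&1.1&$6.7\times10^3$\\
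6&8/5&1.911&$1.4\times10^4$&1&1.5 keV&$2.2\times10^4$&$4.5\times10^3$&1&$3.6\times10^4$\\
10&4/3&2.040&$5\times10^5$&1&40 eV&$6.2\times10^4$&$1.2\times10^5$&1&$1.1\times10^5$\\
\hline
\end{tabular}
\caption{CMB limits on the GLD model for $T_R=6$ MeV. Values of $\ell=T_RL$ at or above those listed are excluded. The resulting lower limits on the lightest KK graviton mass and on $M_*$ are $m_1^{\rm min}$ and $M_*^{\rm min}$.}
\label{tab}
\end{table}

Larger values of $\ell$ are excluded as well. To see this, substitute $z=z_*v$ with $z_*=\eta^{-1/(\delta+2)}$ in Eq.~(\ref{Rint}). Its right-hand side becomes a constant times
\begin{equation}
\ell\int_0^\infty dv\,v^{2\delta+3}\,{\cal I}(z_*v)\,e^{-v^q-\epsilon z_*^2v^2}.
\label{mono}
\end{equation}
This grows with $\ell$, because $z_*$ falls and ${\cal I}$ is a decreasing function. When the heavier modes decay too early, lighter ones take their place.

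Once $z_*<1$, the electron mass starts to matter. One can then keep only photons in production and decay, which replaces the factor $2/3$ in Eq.~(\ref{Rint}) by $(4/9)^2$. This loss is harmless, since $\ell$ has by then grown more than twentyfold. The relevant masses reach $10$ keV only for $M_*<1$ GeV, which is outside our range.

Our result is therefore
\begin{equation}
M_5\gtrsim M_*^{\rm min}\left(\frac{M_*^{\rm min}}{k}\right)^{1/(\lambda^2-1)},\qquad 3\ {\rm GeV}\lesssim k\le M_5 ,
\label{final}
\end{equation}
which implies $M_5\gtrsim M_*^{\rm min}$. It compares with earlier limits as follows.
\begin{itemize}
\item For $\lambda^2=2$, it doubles the LHC limit of about $5$ TeV at $k=M_5$ \cite{IJ}. Production rates scale as $M_*^{-6}$, so the largest allowed rate falls by a factor of about 60. The range left to CLIC shrinks from $5$--$20$ TeV to $10$--$20$ TeV.
\item For $\lambda^2=3$, which marked the edge of the natural region in \cite{IJ}, the limit rises from about $10$ TeV or less to $660$ TeV.
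\item For $\lambda^2=4$, the correspondence with ADD noted below Eq.~(\ref{gn}) gives $L=2\sqrt\pi R_{\rm ADD}$. The updated SN 1987A cooling limit $1/R_{\rm ADD}\gtrsim0.6$ eV \cite{HSS} then becomes $M_*\gtrsim20$ TeV. Our limit is about 200 times higher.
\item For the heterotic values $\lambda^2=6$ and $10$, the supernova limits of \cite{IJ} approach $3.4\times10^3$ TeV only as $k\to0$. Ours exceed this value already at $k=M_5$.
\end{itemize}
No window opens between the benchmarks. At $M_*=10$ TeV, the length $\ell=\nu(T_R/M_*)(M_P/M_*)^{2/\delta}$ rises exponentially as $\delta$ falls from $4$ to $4/3$, while $z_*$ stays below its value at $\delta=4$. The signal in Eq.~(\ref{mono}) grows accordingly.

The main uncertainty comes from the CMB input. We have recast a published fit with an energy-independent $\tau_0$ and have not performed a likelihood analysis, so the limits carry no precise confidence level. Table~\ref{tab} shows that a factor of ten in $\tau_0$ changes $M_*^{\rm min}$ by less than a factor of two. Lowering $T_R$ to $5$ MeV changes the first two limits to $8.8$ TeV and $550$ TeV. The benchmark $\lambda^2=2$ thus sits at the boundary of the natural region, while the others lie far outside it for any of these inputs.

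\section{Conclusions}\label{sec:concl}

We have shown that the strongly curved region of a power-law warped dimension does not induce two-body decays of light KK gravitons into other KK states. The remaining width comes from the far brane and is bounded by Eq.~(\ref{main1}), with scalar final states included. The enhanced coupling to the SM then raises the thermal abundance and also brings the visible decays close to recombination, where the CMB is most sensitive.

The resulting limits, Eq.~(\ref{final}) and table~\ref{tab}, move the condition for $M_5<10$ TeV from $k_1/k_2\gtrsim1/3$ to $k_1/k_2\gtrsim1/2$. Collider searches motivated by the hierarchy problem should therefore concentrate on $\lambda^2\lesssim2$.

We have assumed rigid stabilization, standard cosmology below $6$ MeV, and no further light fields in the bulk or on the SM brane. A hidden sector of ordinary size on the far brane would not shorten the lifetimes appreciably, since it couples with strength $1/(\sqrt\nu M_P)$. Our analysis does not cover $k$ below a few GeV, where the supernova limits of \cite{IJ} apply.

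\appendix

\section{Decay widths}\label{app:widths}

An on-shell cubic amplitude is the cubic action evaluated on linearized solutions, so we are free to choose the field variables. In Eq.~(\ref{scalarmetric}) we replace $\eta_{\mu\nu}$ by $g_{\mu\nu}=(e^{2h})_{\mu\nu}$, with $h$ transverse and traceless, as in \cite{Maldacena,Langhoff}. Since $\det g=-1$, the bulk and brane potentials do not depend on $h$. The Gauss-Codazzi decomposition gives
\begin{equation}
{\cal S}=M_P^2\int d^4x\,d\mu\left[\frac12R[g]-\frac{e^{6F}}{8L^2}{\rm tr}\,(g^{-1}g')^2-\frac12g^{\mu\nu}\left(6\,\partial_\mu F\partial_\nu F+\partial_\mu\varphi\,\partial_\nu\varphi\right)\right]+\dots
\label{action}
\end{equation}
The omitted terms contain neither $h$ nor 4D derivatives. We expand $h=\sum h^{(b)}\psi_b/M_P$ and $(F,\varphi)=\sum\phi^{(b)}(F_b,\varphi_b)/M_P$, and set $M_P=L=1$. A width is $\Gamma={\cal K}^{1/2}\,\overline{|{\cal M}|^2}/(16\pi a^3)$.

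\paragraph{Two gravitons}
For any warp factor and distinct daughters \cite{dGV,LRR,Langhoff},
\begin{equation}
\Gamma_{GG}=\frac{\chi^2\,{\cal K}^{5/2}\,{\cal P}}{17280\pi\,a^7b^4c^4},\qquad
\chi=\int d\mu\,\psi_a\psi_b\psi_c,\qquad
{\cal P}=s_1^4+22s_1^2s_2+76s_2^2+90s_1s_3 ,
\end{equation}
where $s_i$ are the elementary symmetric polynomials in $a^2,b^2,c^2$. The polynomial ${\cal P}$ increases with $b$ and $c$. At threshold it equals $180a^8(1-x)(1-3x+4x^2-x^3)$ with $x=bc/a^2\le1/4$. Hence ${\cal P}\le180a^8$.

The mode equation implies $\int d\mu\,\psi_a\psi_b'\psi_c'=\frac12(b^2+c^2-a^2)\chi$, and likewise for the permutations. Inserting these relations into $\int_0^1(w^{\delta-1}\psi_a'\psi_b'\psi_c')'dw=0$ gives
\begin{equation}
{\cal K}\chi=12\beta\int\frac{d\mu}{w}\,\psi_a'\psi_b'\psi_c'=-\frac{12\beta}{\sqrt\delta}\,abc\,X .
\label{chi}
\end{equation}
This yields the first width in Eq.~(\ref{widths}).

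\paragraph{A graviton and a scalar}
The only vertex is $-3F\,{\rm tr}\,h'^2$. It gives
\begin{equation}
|{\cal M}|=6\,|B|\,|\varepsilon_a^{\mu\nu}\varepsilon^*_{b\,\mu\nu}|,\qquad
B=\int d\mu\,\psi_a'\psi_b'F_c=\frac{\lambda\beta}{\sqrt{3\delta}}\frac{ab}{c}X .
\end{equation}
Let $\gamma=(a^2+b^2-c^2)/(2ab)\le a/b$ be the boost factor of the daughter graviton. The polarization product is $1$, $\gamma$ and $(1+2\gamma^2)/3$ for helicity $\pm2$, $\pm1$ and $0$. Its mean square is
\begin{equation}
{\cal E}=\frac15\left[2+2\gamma^2+\frac{(1+2\gamma^2)^2}9\right]\le\gamma^4 ,
\end{equation}
and the second width follows.

\paragraph{Two scalars}
The last term of Eq.~(\ref{action}) gives $|{\cal M}|=2|D\,\varepsilon_a^{ij}{\bf p}_i{\bf p}_j|$, where $|{\bf p}|={\cal K}^{1/2}/(2a)$ is the momentum of either daughter. The polarization average of $|\varepsilon_a^{ij}{\bf p}_i{\bf p}_j|^2$ is $2|{\bf p}|^4/15$, which gives the third width.

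Final states containing the massless graviton do not contribute. Its profile is constant, so $B=0$, and $\chi=0$ by orthogonality.

\section{Bound on the total width into KK states}\label{app:bound}

We take $1/9\le\beta\le1$, corresponding to $2\le\lambda^2\le10$, and $a\ge20$.

\paragraph{Spectra}
Both eigenvalue problems for $u_b$ are self-adjoint, so $b^2$ is real. It is also positive, since for imaginary $b\neq0$ the function $J_\nu(b)$ has no zeros and $bJ_{\nu+1}(b)/J_\nu(b)<0$. The functions $b^{-\nu}J_\nu$ and $b^{-\nu}(2\beta J_\nu-bJ_{\nu+1})$ are entire of order $1/2$ in $b^2$. Comparing their products over zeros with their Taylor series gives
\begin{equation}
\sigma_G\equiv\sum_{\rm gravitons}\frac1{b^2}=\frac1{6(1+\beta)},\qquad
\sigma_S\equiv\sum_{\rm scalars}\frac1{b^2}=\frac1{6\beta}.
\label{sigma}
\end{equation}
In particular, $b^2\ge1/\sigma$ in each tower.

Consecutive levels in either tower differ by at least $\pi$. Indeed, let $j(b)=\sqrt b\,J_\nu(b)$ and define a continuous phase by $\cot\vartheta=(dj/db)/j$. Then $d\vartheta/db=1-\kappa\sin^2\vartheta/b^2\le1$. Gravitons occur at $\vartheta=0$ modulo $\pi$. Scalars occur at $\vartheta={\rm arccot}(\alpha/b)$ modulo $\pi$, and this angle increases with $b$ because $\alpha>0$. In both cases $\vartheta$ advances by at least $\pi$ between levels.

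\paragraph{Daughter profiles}
Define $Q=|u_b|^2+|u_b'|^2/b^2$. Eq.~(\ref{ub}) implies
\begin{equation}
2b^2u_b^2=\left[w\,u_b'^2+\Big(b^2w-\frac\kappa w\Big)u_b^2-u_bu_b'\right]' .
\end{equation}
Integrating over $[0,1]$ gives $Q(1)=2$ for gravitons. For scalars, Eq.~(\ref{sspec}) and $b^2\ge6\beta$ give
\begin{equation}
Q(1)=\frac{2(b^2+\alpha^2)}{b^2-2\beta(1+\beta)}\le\frac1{2\beta}+\frac6{2-\beta}-\frac14 .
\end{equation}
Along $w=1+it$, the mode equation implies
\begin{equation}
\frac{dQ}{dt}\le b\,Q\left|2-\frac{\kappa}{b^2w^2}\right|
\le Q\left(2b-\frac\kappa b\,{\rm Re}\frac1{w^2}+\frac{\kappa^2}{4b^3|w|^4}\right).
\end{equation}
We have $\int_0^t{\rm Re}\,w^{-2}dt=t/(1+t^2)\ge0$ and $\int_0^\infty|w|^{-4}dt=\pi/4$. Therefore
\begin{equation}
Q(1+it)\le Q(1)\,e^{\pi\kappa^2/(16b^3)}\,e^{2bt}\le A\,e^{2bt},\qquad A_G=2.2,\quad A_S=7.6 .
\label{daughter}
\end{equation}
The constants follow from $\kappa=\frac34\beta(3\beta+2)$ and $b^2\ge1/\sigma$. The bound on the prefactor is largest at $\beta=1$ for gravitons, where it is $2.14$. For scalars it is largest at the ends of the range, with values $7.53$ and $7.54$.

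\paragraph{Parent profile}
For order $\rho>-1/2$, Hankel's integral is \cite{Watson}
\begin{equation}
H^{(1)}_\rho(\xi)=\sqrt{\frac2{\pi\xi}}\,\frac{e^{i(\xi-\rho\pi/2-\pi/4)}}{\Gamma(\rho+\frac12)}\int_0^\infty dv\,e^{-v}v^{\rho-1/2}\Big(1+\frac{iv}{2\xi}\Big)^{\rho-1/2}.
\end{equation}
At $\xi=a(1+it)$ one has $1\le|1+iv/2\xi|\le e^{v/2a}$. For both $\rho=\nu$ and $\rho=\nu-1$, this gives
\begin{equation}
|\sqrt w\,H^{(1)}_\rho(aw)|\le\sqrt{\frac2{\pi a}}\;\Xi\,e^{-at},\qquad \Xi=\Big(1-\frac{3\beta}{4a}\Big)^{-\nu-1/2}.
\end{equation}
Since $J_\nu(a)=0$, the Wronskian gives $N_a^2=2/J_\nu'(a)^2=\frac12\pi^2a^2|H^{(1)}_\nu(a)|^2\le\pi a\,\Xi^2$. Hence
\begin{equation}
|N_a\sqrt w\,H^{(1)}_\rho(aw)|^2\le2\,\Xi^4e^{-2at}\le3\,e^{-2at}.
\label{parent}
\end{equation}

\paragraph{Channels with a graviton}
Eqs.~(\ref{contour}), (\ref{daughter}) and (\ref{parent}), with $\nu\ge1/2$, give
\begin{equation}
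X^2\le3A_bA_c\,Z(\Delta)^2,\qquad Z(\Delta)=\int_0^\infty\frac{e^{-\Delta t}\,dt}{\sqrt{1+t^2}}\le\min\left(\Delta^{-1},\,2\Delta^{-1/4}\right).
\end{equation}
Here $A_b$ and $A_c$ are the constants of the towers containing $b$ and $c$. The second estimate of $Z$ is H\"older's inequality with exponents $4$ and $4/3$, using $\int_0^\infty(1+t^2)^{-2/3}dt\le4$.

If one daughter is held fixed, the values of $\Delta$ are positive and at least $\pi$ apart. The sum over the other daughter therefore obeys
\begin{equation}
\sum\Delta^{1/2}Z^2\le4+\zeta(3/2)\,\pi^{-3/2}<4.5 .
\end{equation}
We also have ${\cal K}\le2a^3\Delta$ and $a^{3/2}\le\sqrt3\,(b^{3/2}+c^{3/2}+\Delta^{3/2})$. Using $\Delta^2Z^2\le1$ and $b^{-1/2}\le\sigma_b^{1/4}$, we obtain
\begin{equation}
\sum_{b,c}\frac{{\cal K}^{1/2}Z^2}{b^2c^2}\le\sqrt6\,\sigma_b\sigma_c\left[1+4.5\left(\sigma_b^{-3/4}+\sigma_c^{-3/4}\right)\right].
\end{equation}
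Inserting this and Eq.~(\ref{sigma}) into Eq.~(\ref{widths}) gives
\begin{align}
\frac1{a^3}\sum\Gamma_{GG}&\le3A_G^2\,\frac{\sqrt6}{48\pi\delta}\frac{\beta^2}{(1+\beta)^2}\left[1+9\,(6+6\beta)^{3/4}\right]<0.9,\\
\frac1{a^3}\sum\Gamma_{GS}&\le3A_GA_S\,\frac{\sqrt6}{48\pi\delta}\left[1+4.5\cdot6^{3/4}\left(\beta^{3/4}+(1+\beta)^{3/4}\right)\right]<14.9 .
\end{align}
The first expression is largest at $\beta=1$. In the second we used $\beta^{3/4}+(1+\beta)^{3/4}\le\delta$ and $\delta\ge1$.

\paragraph{Two scalars}
On $w=1+it$, Eq.~(\ref{Fphi}) and the Cauchy-Schwarz inequality give
\begin{equation}
6|F_b|^2+|\varphi_b|^2\le\frac{|w|^{1-2\nu}}{\delta}\left[1+\frac{2\beta(1+\beta)+\alpha^2}{b^2}\right]Q\le\frac{3A_S}{\delta}\,|w|^{1-2\nu}e^{2bt}.
\end{equation}
The contour form of $D$ and Eq.~(\ref{parent}) then imply $D^2\le27A_S^2/(\delta\Delta^2)\le1170/\Delta^2$. With ${\cal K}\le2a^3\Delta$ and $\Delta<a$, each channel has $\Gamma_{SS}\le4.4\,a$. There are at most $\frac12(a/\pi+1)(a/\pi+2)\le0.078\,a^2$ ordered pairs with $b+c<a$, and each counts with weight $1/2$. Thus $\sum\Gamma_{SS}<0.2\,a^3$.

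The three sums add up to less than $16a^3$. Restoring the unit $1/(M_P^2L^3)$ gives Eq.~(\ref{main1}).

\paragraph{Size of the neglected terms}
The bound holds at leading order in $mr_0$, and the next order can be estimated by power counting. Near the SM brane, the exact boundary conditions multiply $u_b$ by $1+C(r_0/r)^{\delta}$, with $C=-1$ for gravitons and $C=2\beta/(1+\beta)$ for scalars. In the region $r\sim1/m$ this is a change of relative order $(mr_0)^\delta$. The selection rule is violated by that amount, so the corresponding width is of order $(mr_0)^{2\delta}g_n^2m_n^3/M_P^2$. At $m_n=60$ MeV, the factor $(mr_0)^{2\delta}$ is below $2\times10^{-5}$ for $k\ge3$ GeV, and below $10^{-11}$ for $k\ge1$ TeV. This width is negligible next to Eq.~(\ref{GSM}).

\end{document}
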